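\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\G}{\Gamma}

\begin{document}
\title[Lambert series of logarithms and a converse theorem]{Lambert series of products of logarithms, generalized digamma functions and a converse theorem for transformations of Wigert's type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The series $\sum_{m,n\geq1}\log^{\mu}(m)\log^{\nu}(n)q^{mn}$ is transformed explicitly at every root of unity, for all integers $\mu,\nu\geq0$. At $q=1$ and for $\mu=0$ this gives the formulas of Wigert $(\nu=0)$, of Banerjee, Dixit and Gupta $(\nu=1)$ and of Chorge, Dixit and Kumar (all $\nu$), which involve Dilcher's generalized digamma functions. These functions are shown not to suffice for $\sum d(n)\log^{j}(n)q^n$ when $j\geq2$. We then ask whether a transformation of order $K$ into Dilcher's functions, with arbitrary coefficients, forces the coefficients of a Lambert series to be a polynomial in $\log(n)$. It does for $K\leq1$, so that the theorem of Banerjee, Dixit and Gupta has a full converse. For every $K\geq2$ the solutions form a space of uncountable dimension, in which the polynomials in $\log(n)$ are singled out by a condition of Hamburger's type.
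\end{abstract}
\maketitle

\section{Introduction}

A Lambert series is a series of the form
\begin{equation}\label{lambert}
\sum_{n=1}^{\infty}\frac{a(n)}{e^{ny}-1}=\sum_{n=1}^{\infty}c(n)e^{-ny},\qquad c(n)=\sum_{d|n}a(d),\quad\Re(y)>0.
\end{equation}
When $a(n)$ is an odd power of $n$, it is essentially an Eisenstein series or an Eichler integral, and it reproduces itself under $y\mapsto4\pi^2/y$. For $a(n)=1$ this fails, but Wigert \cite{wig} found a substitute in terms of the digamma function:
\begin{equation}\label{wigert}
\sum_{n=1}^{\infty}\frac{1}{e^{ny}-1}=\frac14+\frac{\gamma-\log(y)}{y}-\frac1y\sum_{n=1}^{\infty}\left\{\psi\left(\frac{2\pi in}{y}\right)+\psi\left(-\frac{2\pi in}{y}\right)-2\log\left(\frac{2\pi n}{y}\right)\right\}.
\end{equation}

The extensions of \eqref{wigert} to logarithmic coefficients use Dilcher's generalized digamma functions \cite{dil}. These are defined on $\mathbb D:=\mathbb C\setminus(-\infty,0]$ by
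\begin{equation*}
\psi_\ell(z):=\lim_{X\to\infty}\bigg\{\frac{\log^{\ell+1}(X+z)}{\ell+1}-\sum_{0\leq m\leq X}\frac{\log^{\ell}(m+z)}{m+z}\bigg\}.
\end{equation*}
As $z\to\infty$, the function $\psi_\ell(z)$ has an asymptotic expansion whose $m$-th term, $m\geq0$, is $z^{-m}$ times a polynomial in $\log(z)$; see \eqref{psiN}. Let $\psi_\ell^{[N]}(z)$ be $\psi_\ell(z)$ minus the terms with $m\leq N$, and put
\begin{equation*}
\mathscr B_\ell^{[N]}(w):=\psi^{[N]}_\ell(iw)+\psi^{[N]}_\ell(-iw)\qquad(\Re(w)>0).
\end{equation*}
For example, $\psi_\ell^{[1]}(z)=\psi_\ell(z)-\frac{\log^{\ell+1}(z)}{\ell+1}+\frac{\log^\ell(z)}{2z}$. Let also $Q_j(y):=\partial_\beta^{j}\{\G(1+\beta)y^{-\beta}\}|_{\beta=0}$, so that $Q_0=1$ and $Q_1=-\gamma-\log(y)$. Then, with an explicit elementary function $R_\nu$,
\begin{equation}\label{known}
\sum_{n=1}^{\infty}\frac{\log^{\nu}(n)}{e^{ny}-1}=R_\nu(y)-\frac1y\sum_{\ell=0}^{\nu}(-1)^{\ell}\binom{\nu}{\ell}Q_{\nu-\ell}(y)\sum_{n=1}^{\infty}\mathscr B^{[1]}_\ell\left(\frac{2\pi n}{y}\right).
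\end{equation}
The case $\nu=1$ is the main theorem of Banerjee, Dixit and Gupta \cite[Theorem 1.1]{bdg}. The general case was obtained very recently by Chorge, Dixit and Kumar \cite[Theorem 1.1]{cdk}. Both proofs differentiate a transformation of Dixit, Kesarwani and Kumar \cite{dkk} for $\sum\sigma_a(n)e^{-ny}$ with respect to $a$. For the period function of this last series and its behavior at roots of unity, see Lewis and Zagier \cite{lz}, Bettin and Conrey \cite{bc}, and Dorigoni and Kleinschmidt \cite{dk}.

For $\nu=1$, the series in \eqref{known} is $\frac12\sum d(n)\log(n)e^{-ny}$, and an extension to $\sum d(n)\log^j(n)e^{-ny}$ is proposed in \cite[\S6]{bdg}. For $j\geq2$ this series is not covered by \eqref{known}. Indeed,
\begin{equation}\label{dlog}
\sum_{n=1}^{\infty}d(n)\log^{j}(n)e^{-ny}=\sum_{\mu=0}^{j}\binom j\mu F_{\mu,j-\mu}(y),\qquad F_{\mu,\nu}(y):=\sum_{m,n=1}^{\infty}\log^{\mu}(m)\log^{\nu}(n)e^{-mny},
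\end{equation}
whereas \eqref{known} concerns only $F_{0,\nu}$.

Our first result transforms every $F_{\mu,\nu}$ at every root of unity. Write $e(x)=e^{2\pi ix}$ and fix $k\in\mathbb N$. For $r\in\mathbb Z$, let $\zeta_r(s)$ be the continuation of $\sum_{m\geq1,\,m\equiv r\,(k)}m^{-s}$, and let $\lambda_\mu(r):=(-1)^\mu\zeta_r^{(\mu)}(0)$. For $z\in\mathbb D$, define
\begin{align}\label{psimul}
\psi_{\mu,\ell}(z;r)&:=\lambda_\mu(r)\frac{\log^\ell(z)}{z}\nonumber\\
&\quad+\lim_{X\to\infty}\Bigg\{\frac1k\int_0^X\frac{\log^\mu(x)\log^\ell(x+z)}{x+z}\,dx-\sum_{\substack{1\leq m\leq X\\ m\equiv r\,(k)}}\frac{\log^\mu(m)\log^\ell(m+z)}{m+z}\Bigg\}.
\end{align}
Finally, let
\begin{equation*}
P_{\mu,\nu}(y):=\partial_\alpha^\mu\partial_\beta^\nu\left\{k^{\alpha-\beta}\zeta(1+\beta-\alpha)\frac{\G(1+\beta)}{y^{\beta}}+k^{\beta-\alpha}\zeta(1+\alpha-\beta)\frac{\G(1+\alpha)}{y^{\alpha}}\right\}\bigg|_{\alpha=\beta=0}.
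\end{equation*}
The poles along $\alpha=\beta$ cancel, and $P_{\mu,\nu}$ is a polynomial in $\log(y)$ and $\log(k)$.

\begin{theorem}\label{main}
Let $\mu,\nu\in\mathbb N\cup\{0\}$, $k\in\mathbb N$ and $h\bar h\equiv1\pmod k$. For $\Re(y)>0$,
\begin{align}\label{maineq}
F_{\mu,\nu}\left(y-\frac{2\pi ih}{k}\right)&=\frac{P_{\mu,\nu}(y)}{ky}+\sum_{r,r'=1}^{k}e\left(\frac{rr'h}{k}\right)\lambda_\mu(r)\lambda_\nu(r')\nonumber\\
&\quad-\frac1y\sum_{\ell=0}^{\nu}(-1)^\ell\binom\nu\ell Q_{\nu-\ell}(y)\sum_{n\in\mathbb Z\setminus\{0\}}\psi_{\mu,\ell}\left(\frac{2\pi in}{ky};-n\bar h\right),
\end{align}
and the series on the right converge absolutely.
\end{theorem}

\begin{remark}
For $k=1$ we have $\psi_{0,\ell}(z;r)=\psi_\ell^{[1]}(z)$, so \eqref{known} is the case $\mu=0$, $k=1$. If moreover $\nu=1$, the first line of \eqref{maineq} is $\frac1{2y}\big(\log^2(y)-\gamma^2+\frac{\pi^2}{6}\big)-\frac14\log(2\pi)$, as in \cite{bdg}. Theorem \ref{general} below also allows complex powers of $m$ and $n$, and more than two factors.
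\end{remark}

It is natural to ask whether the functions \eqref{psimul} can be avoided and, more generally, which Lambert series transform into Dilcher's functions at all. We allow arbitrary coefficients on the right-hand side. Borrowing a term from Bochner \cite{boc}, we call a finite linear combination of the functions $y^{\lambda}\log^j(y)$, $\lambda\in\mathbb C$, $j\in\mathbb N\cup\{0\}$, a \emph{residual function}.

\begin{definition}\label{def}
Let $a(n)$ have polynomial growth. We say that \eqref{lambert} has a \emph{Wigert transformation of order $K$}, and write $a\in\mathcal W_K$, if for $\Re(y)>0$
\begin{equation}\label{WK}
\sum_{n=1}^{\infty}\frac{a(n)}{e^{ny}-1}=R(y)+\frac1y\sum_{\substack{j,\ell\geq0\\ j+\ell\leq K}}\log^j(y)\sum_{n=1}^{\infty}b_{j,\ell}(n)\,\mathscr B_\ell^{[N]}\left(\frac{2\pi n}{y}\right)
\end{equation}
with some $N\geq1$, some residual function $R$ and some complex sequences $b_{j,\ell}$ such that $\sum_n|b_{j,\ell}(n)|n^{-N-1}\log^K(2n)<\infty$.
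\end{definition}

The integer $N$ serves only to secure convergence: increasing it changes nothing but $R$. Let $\mathcal P_K$ be the space of polynomials in $\log(n)$ of degree at most $K$. Then \eqref{known} shows that $\mathcal P_K\subseteq\mathcal W_K$. Our second result decides for which $K$ equality holds.

\begin{theorem}\label{converse}
\textup{(i)} We have $\mathcal W_0=\mathcal P_0$ and $\mathcal W_1=\mathcal P_1$. Thus \eqref{lambert} has a Wigert transformation of order $1$ if and only if $a(n)=a_0+a_1\log(n)$.

\textup{(ii)} For every $K\geq2$, the space $\mathcal W_K$ has uncountable dimension.

\textup{(iii)} Let $K\geq0$ and $a\in\mathcal W_K$. Then $\sum a(n)n^{-s}$ continues meromorphically to $\mathbb C$, and $a\in\mathcal P_K$ if and only if this continuation has only finitely many non-real poles.
\end{theorem}

The third result shows that the new functions in Theorem \ref{main} are needed. By M\"obius inversion, each $F_{\mu,\nu}$ is a Lambert series.

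\begin{theorem}\label{nogo}
A finite linear combination $\sum_{\mu\leq\nu}c_{\mu,\nu}F_{\mu,\nu}(y)$ has a Wigert transformation of some order if and only if $c_{\mu,\nu}=0$ whenever $\mu\geq1$. In particular, $\sum d(n)\log^j(n)e^{-ny}$ has one if and only if $j\leq1$.
\end{theorem}

Theorem \ref{converse} belongs to the circle of converse theorems for Dirichlet series. The case $K=0$ concerns the functional equation of $\zeta^2(s)$ and is close to Maass' converse theorem \cite{maa}. Kaczorowski and Perelli \cite{kp1,kp2} have characterized $\zeta^2(s)$ in the Selberg class and have used period functions to classify the $L$-functions of degree $2$ and conductor $1$. The new feature for $K\geq1$ is that a single equation links several unknown Dirichlet series, and no analytic continuation is assumed for any of them. Part (iii) is modeled on Hamburger's theorem \cite{ham}. Part (ii) is reminiscent of Hecke's theorem on the groups $G(\lambda)$ with $\lambda>2$ \cite{hec}, although here the conductor stays equal to $1$. Its proof uses transfer operators similar to Mayer's \cite{may}.

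The paper is organized as follows. Standard tools are collected in \S2. In \S3 we derive a general transformation and integral representations for $\psi_{\mu,\ell}$, and we convert \eqref{WK} into a functional equation. In \S4 we prove the uniqueness and existence results behind Theorem \ref{converse}. The three theorems are proved in \S5.

\section{Preliminaries}

We write $s=\sigma+it$, and $\int_{(\sigma)}$ for the integral over the line $\Re(s)=\sigma$. Powers and logarithms take their principal values. Put
\begin{equation*}
\vartheta(s):=(2\pi)^{s-1}\G(1-s),\qquad\chi(s):=2\vartheta(s)\sin\left(\frac{\pi s}{2}\right),\qquad T=T(s):=\tan\left(\frac{\pi s}2\right).
\end{equation*}
Then
\begin{equation}\label{fe}
\zeta(s)=\chi(s)\zeta(1-s),\qquad\G(s)\chi(s)=\frac{(2\pi)^s}{2\cos(\pi s/2)},
\end{equation}
and
\begin{equation}\label{tan}
T=\pm i+O(e^{-\pi|t|})\qquad(t\to\pm\infty).
\end{equation}
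We use Stirling's formula without comment. For $\sigma<0$ and real $x$, Hurwitz's formula for the continuation of the periodic zeta function reads
\begin{equation}\label{hurwitz}
\sum_{n=1}^{\infty}\frac{e(nx)}{n^{s}}=\G(1-s)\sum_{l\in\mathbb Z,\ l\neq x}\big(2\pi i(l-x)\big)^{s-1}.
\end{equation}

Let $\mathcal D$ be the ring of series $D(s)=\sum_{n\geq1}D[n]n^{s-1}$ with coefficients of polynomial growth. Each converges in some left half-plane. The ring is closed under differentiation, and $\zeta(1-s)$ is a unit in it. A meromorphic function on $\mathbb C$ will be called \emph{tame} if in each vertical strip it has finitely many poles and grows at most polynomially as $|t|\to\infty$.

The next lemma is the classical argument of Hecke and Bochner.

\begin{lemma}\label{hecke}
Let $\Phi_1$ be holomorphic in a right half-plane, and let $\Phi_2$ be meromorphic in a left half-plane with only real poles. Let both be $O(|t|^{-2})$ as $|t|\to\infty$ in vertical strips. Put $I_j(y)=\frac1{2\pi i}\int_{(\sigma_j)}\Phi_j(s)y^{-s}ds$, along pole-free lines in these half-planes. If $I_1-I_2$ is a residual function for $y>0$, then $\Phi_1$ and $\Phi_2$ are restrictions of one tame function.
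\end{lemma}

\begin{proof}
Moving the lines apart changes $R=I_1-I_2$ by a residual function. So we may assume that $\sigma_2<\sigma_1$ and that $\sigma_2<-\Re(\lambda)<\sigma_1$ for every exponent $\lambda$ in $R$. There is a rational function $\widetilde R(s)$ equal to $\int_0^1R(y)y^{s-1}dy$ near $\sigma=\sigma_1$ and to $-\int_1^\infty R(y)y^{s-1}dy$ near $\sigma=\sigma_2$. Since $I_j(y)=O(y^{-\sigma})$ for all $\sigma$ near $\sigma_j$, the two integrals in
\[
\int_1^\infty I_1(y)y^{s-1}dy+\int_0^1I_2(y)y^{s-1}dy+\widetilde R(s)
\]
are holomorphic and bounded in an open strip containing both lines. By Mellin inversion, this expression equals $\Phi_j(s)$ near $\sigma=\sigma_j$.
\end{proof}

Lewis and Zagier \cite[Introduction]{lz} proved that for $\Re(s)=\frac12$ the space of Maass cusp forms on $\mathrm{PSL}_2(\mathbb Z)$ with eigenvalue $s(1-s)$ is isomorphic to the space of real-analytic solutions of $H(x)=H(x+1)+(x+1)^{-2s}H(x/(x+1))$ on $(0,\infty)$ which are $o(1/x)$ at $0$ and $o(1)$ at $\infty$. All cuspidal eigenvalues of the modular group exceed $\frac14$ \cite[Chapter 11]{iwa}. Hence we have the following.

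\begin{theorem}\label{LZ}
A real-analytic solution on $(0,\infty)$ of
\begin{equation}\label{three}
H(x)=H(x+1)+\frac1{x+1}H\left(\frac{x}{x+1}\right)
\end{equation}
with $H(x)=o(1/x)$ as $x\to0$ and $H(x)=o(1)$ as $x\to\infty$ vanishes identically.
\end{theorem}

We will often use the involution
\[
\widehat f(z):=z^{-1}f(1/z).
\]
It acts on distributions on $(0,\infty)$ by $\langle\widehat w,\phi\rangle=\langle w,\widehat\phi\rangle$. We also note that a $1$-periodic holomorphic function of polynomial growth in a half-plane $\Re(z)>X$ is constant. Indeed, it extends to a periodic entire function of polynomial growth.

Finally, $\|\cdot\|_{\rm ess}$ denotes the distance from a bounded operator between Hilbert spaces to the compact operators. It is submultiplicative and invariant under transposition. An inequality $\|\mathcal L\phi\|\leq\rho\|\phi\|+\|\mathcal S\phi\|$ with $\mathcal S$ compact implies $\|\mathcal L\|_{\rm ess}\leq\rho$. If $\|\mathcal L\|_{\rm ess}<1$, then $1-\mathcal L$ is Fredholm, so its range has finite codimension.

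\section{New results on $\psi_{\mu,\ell}(z;r)$ and on Wigert transformations}

We begin with a general identity. The treatment of the additive twist through residue classes goes back to Estermann \cite{est}.

\begin{theorem}\label{general}
Let $h\bar h\equiv1\pmod k$ and $\beta\in\mathbb C$. Let $g(m)$ have polynomial growth, and suppose that each $G_r(s)=\sum_{m\equiv r\,(k)}g(m)m^{-s}$ continues to a tame function with finitely many poles. Let $\sigma_0<\min(0,\Re(\beta))$ be a non-integer lying to the left of these poles, and put
\begin{align*}
E(s)&:=\sum_{r,r'=1}^{k}e\left(\frac{rr'h}k\right)G_r(s)\zeta_{r'}(s-\beta),\\
Z_r(z)&:=\frac1{2\pi i}\int_{(\sigma_0)}\G(s)\G(1+\beta-s)G_r(s)z^{s-1-\beta}\,ds\qquad(z\in\mathbb D).
\end{align*}
Then, for $\Re(y)>0$,
\begin{equation}\label{generaleq}
\sum_{m,n=1}^{\infty}g(m)n^\beta e\left(\frac{mnh}{k}\right)e^{-mny}=\sum_{\Re(s)>\sigma_0}\Res\,\G(s)E(s)y^{-s}+\frac{1}{y^{1+\beta}}\sum_{n\neq0}Z_{-n\bar h}\left(\frac{2\pi in}{ky}\right).
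\end{equation}
\end{theorem}

\begin{proof}
The left-hand side is $\frac1{2\pi i}\int_{(\sigma)}\G(s)E(s)y^{-s}ds$ for large $\sigma$. Move the line to $\sigma_0$, collecting the residues. On the new line, apply \eqref{hurwitz} with $x=rh/k$ and write $n=lk-rh$. As $r$ runs from $1$ to $k$, each non-zero integer $n$ occurs once, with $r\equiv-n\bar h$. Hence
\[
E(s)=\G(1+\beta-s)\sum_{n\neq0}G_{-n\bar h}(s)\left(\frac{2\pi in}{k}\right)^{s-1-\beta}.
\]
Since $\arg(\pm i/y)=\pm\frac\pi2-\arg(y)$ lies in $(-\pi,\pi)$, the $n$-th term of the integrand is $O(|n|^{\sigma_0-1-\Re(\beta)}e^{-\delta|t|})$ for some $\delta>0$. Integrating term by term gives \eqref{generaleq}.
\end{proof}

The hypothesis holds for any Dirichlet convolution $g$ of functions $m^\alpha\log^j(m)$, since $G_r$ is then a polynomial in shifts of derivatives of the $\zeta_{r'}$. We now evaluate $Z_r$ for $g(m)=m^\alpha$.

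\begin{lemma}\label{MB}
For $|\alpha|,|\beta|<\frac14$ and $z\in\mathbb D$, put
\[
Z_r(\alpha,\beta;z):=\frac1{2\pi i}\int_{(-1/2)}\frac{\G(s)\G(1+\beta-s)}{\G(1+\beta)}\zeta_r(s-\alpha)z^{s-1-\beta}\,ds.
\]
Then the limit in \eqref{psimul} exists, and $\psi_{\mu,\ell}(z;r)=(-1)^{\ell+1}\partial_\alpha^\mu\partial_\beta^\ell Z_r(\alpha,\beta;z)|_{\alpha=\beta=0}$.
\end{lemma}

\begin{proof}
First let $1+\Re(\alpha)<\sigma<1+\Re(\beta)$. By the Mellin--Barnes formula
\[
(m+z)^{-1-\beta}=\frac1{2\pi i}\int_{(\sigma)}\frac{\G(s)\G(1+\beta-s)}{\G(1+\beta)}m^{-s}z^{s-1-\beta}\,ds,
\]
the integral defining $Z_r$, taken over $(\sigma)$, equals $\sum_{m\equiv r}m^\alpha(m+z)^{-1-\beta}$. Between the two lines there are poles at $s=0$ and $s=1+\alpha$. Their residues are $\zeta_r(-\alpha)z^{-1-\beta}$ and
\[
\frac{\G(1+\alpha)\G(\beta-\alpha)}{k\,\G(1+\beta)}z^{\alpha-\beta}=\frac1k\int_0^\infty\frac{x^\alpha\,dx}{(x+z)^{1+\beta}}.
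\]
Therefore
\[
Z_r(\alpha,\beta;z)=\lim_{X\to\infty}\Bigg\{\sum_{\substack{1\leq m\leq X\\ m\equiv r\,(k)}}\frac{m^\alpha}{(m+z)^{1+\beta}}-\frac1k\int_0^X\frac{x^\alpha\,dx}{(x+z)^{1+\beta}}\Bigg\}-\frac{\zeta_r(-\alpha)}{z^{1+\beta}}.
\]
For all $|\alpha|,|\beta|<\frac14$, the integrand is $O(x^{-1/2})$ and its derivative is $O(x^{-3/2})$ as $x\to\infty$. By partial summation, the limit exists uniformly in $\alpha$ and $\beta$. So the identity holds throughout this range and may be differentiated.
\end{proof}

Take $k=1$ and $\alpha=0$ in the lemma, and replace $s$ by $s+\beta$ before differentiating. This gives the case $N=1$ of
\begin{equation}\label{psiN}
\psi_\ell^{[N]}(z)=\frac1{2\pi i}\int_{(1/2-N)}\Omega_\ell(s)\G(1-s)z^{s-1}ds,\quad\Omega_\ell(s):=(-1)^{\ell+1}\partial_\beta^\ell\,\frac{\G(s+\beta)\zeta(s+\beta)}{\G(1+\beta)}\bigg|_{\beta=0}.
\end{equation}
Moving the line to the left produces the asymptotic expansion of $\psi_\ell$ and proves \eqref{psiN} for all $N\geq1$. The pole at $s=1-m$ contributes $z^{-m}$ times a polynomial in $\log(z)$ of degree at most $\ell$. Adding the cases $z=\pm2\pi in/y$, we obtain
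\begin{equation}\label{BMellin}
\frac1y\mathscr B_\ell^{[N]}\left(\frac{2\pi n}y\right)=\frac1{2\pi i}\int_{(1/2-N)}\Omega_\ell(s)\chi(s)n^{s-1}y^{-s}\,ds.
\end{equation}

\begin{theorem}\label{equiv}
Let $a(n)$ have polynomial growth, and let $C(s)=\sum c(n)n^{-s}=\zeta(s)\sum a(n)n^{-s}$. Then $a\in\mathcal W_K$ if and only if $C$ continues to a tame function which in some left half-plane satisfies
\begin{equation}\label{FE}
\frac{C(s)}{\chi(s)}=\sum_{j+\ell\leq K}T^\ell\chi^{(j)}(s)D_{j,\ell}(s)\qquad\text{with }D_{j,\ell}\in\mathcal D.
\end{equation}
\end{theorem}

\begin{proof}
Given sequences $b_{j,\ell}$ of polynomial growth, put
\[
B_{j,\ell}(s):=\sum_nb_{j,\ell}(n)n^{s-1},\qquad\Phi(s):=\sum_{j+\ell\leq K}\big(\Omega_\ell\,\chi\,B_{j,\ell}\big)^{(j)}(s).
\]
By \eqref{BMellin} and integration by parts, for large $N$ the identity \eqref{WK} is the same as
\begin{equation}\label{WKM}
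\sum_{n=1}^\infty c(n)e^{-ny}=R(y)+\frac1{2\pi i}\int_{(1/2-N)}\Phi(s)y^{-s}\,ds.
\end{equation}

We claim that the functions $\Phi/(\G\chi)$ are exactly the right-hand sides of \eqref{FE}. By \eqref{fe}, $(\G\chi)'=(\log(2\pi)+\frac\pi2T)\G\chi$. Also $T'=\frac\pi2(1+T^2)$. Hence $\Omega_\ell/(\G\chi)$ is a polynomial of degree $\ell$ in $T$ over $\mathcal D$, with the unit $\pm\ell!(\pi/2)^\ell\zeta(1-s)$ as leading coefficient. For $B\in\mathcal D$, it follows that $(\Omega_\ell\chi B)^{(j)}/(\G\chi)$ is this unit times $BT^\ell\chi^{(j)}$, plus a $\mathcal D$-linear combination of terms $T^{\ell'}\chi^{(j')}$ in which $j'+\ell'\leq j+\ell$ and $(j',\ell')$ precedes $(j,\ell)$ lexicographically. So the passage from $(B_{j,\ell})$ to $(D_{j,\ell})$ is triangular and invertible, which proves the claim.

If $C$ is tame and satisfies \eqref{FE}, then \eqref{WKM} follows by moving the line in $\frac1{2\pi i}\int\G(s)C(s)y^{-s}ds$. Conversely, \eqref{WKM} and Lemma \ref{hecke} show that $\G C$ is tame and equals $\Phi$ in a left half-plane. This gives \eqref{FE}. In each strip $C$ then has finitely many poles and is $O(e^{t^2})$. It has polynomial growth on lines far to the left and far to the right, so it is tame by the Phragm\'en--Lindel\"of principle.
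\end{proof}

\section{A uniqueness result and an existence result}

\subsection{The three-term equation}
Let $\mathcal O$ be the ring of functions holomorphic in $\Re(z)>0$ and bounded there by a constant times a power of $|z|+1/|z|$. It is stable under $z\mapsto z+1$ and $z\mapsto1/z$. It contains the residual functions, as well as $1/\log(z+1)$ and $1/\log(z+2)$.

\begin{lemma}\label{threelemma}
If $H\in\mathcal O$ satisfies \eqref{three} and $H(1)=0$, then $H(z)=\kappa(1-1/z)$ for a constant $\kappa$.
\end{lemma}

\begin{proof}
Equation \eqref{three} can be written as $H(z)=H(z+1)+z^{-1}\widehat H(1+1/z)$, so $\widehat H$ is a solution too. Since $H(1)=0$, we have $H(z)-H(z+1)=O(|z|^{-2})$ for $\Re(z)\geq1$. Thus $\lim_{n\to\infty}H(z+n)$ exists and is holomorphic, periodic and of polynomial growth. It is therefore a constant $\kappa$, and $H(x)\to\kappa$ as $x\to\infty$. Likewise $\widehat H(x)\to\kappa'$.

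We show that $\kappa+\kappa'=0$. Put $U(x):=(H+\widehat H)(1+x)$. Then $U(0)=0$, and the equation at $z=1$ gives $U(1)=0$. Iterating the equation, we get
\[
U(x)=\kappa+\kappa'+\sum_{n=1}^\infty\frac1{x+n}\,U\left(\frac1{x+n}\right).
\]
Let $1<\sigma<2$. Put $x=m/q$, multiply by $q^{-1-s}$ and sum over all pairs $1\leq m\leq q$. For fixed $q$, the number $q'=m+nq$ runs once through the integers exceeding $q$. So the last series contributes $\sum_{q<q'}(q')^{-1-s}(q/q')^{-s}U(q/q')$, and with $U_s(x):=(1-x^{-s})U(x)$ we find that
\[
(\kappa+\kappa')\zeta(s)=\sum_{q=1}^\infty q^{-1-s}\sum_{m=1}^qU_s(m/q).
\]
Equivalently,
\begin{equation}\label{trap}
\left(\kappa+\kappa'-\int_0^1U_s(x)\,dx\right)\zeta(s)=\sum_{q=1}^\infty q^{-1-s}\bigg\{\sum_{m=1}^qU_s(m/q)-q\int_0^1U_s(x)\,dx\bigg\}.
\end{equation}
Let $\sigma^+=\max(\sigma,0)$. Locally uniformly in $-1<\sigma<2$ we have $U_s(x)\ll x^{1-\sigma^+}$ and $U_s''(x)\ll x^{-1-\sigma^+}$ on $(0,1]$. As $U_s(1)=0$, the trapezoidal rule on $[1/q,1]$ shows that the expression in braces is $O(q^{\sigma^+-1}\log(2q))$. Hence \eqref{trap} continues to $-1<\sigma<2$. Since $U_0=0$ and $\zeta(0)\neq0$, putting $s=0$ gives $\kappa+\kappa'=0$.

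Now $1-1/z$ solves \eqref{three}, and $H(x)-\kappa(1-1/x)$ is $o(1)$ at $\infty$ and $o(1/x)$ at $0$. It vanishes by Theorem \ref{LZ}.
\end{proof}

\begin{theorem}\label{dimone}
Consider the series $g(z)=\sum_{n\geq1}g_ne(nz)$, convergent for $\Im(z)>0$, such that $g(z)-z^{-1}g(-1/z)$ agrees in the first quadrant with some $H\in\mathcal O$. They form a space of dimension at most $1$.
\end{theorem}

\begin{proof}
The periodicity of $g$ implies that $H$ satisfies \eqref{three}. Suppose that $H(1)=0$. By Lemma \ref{threelemma}, $G=g-\kappa$ satisfies $G(z)=z^{-1}G(-1/z)$ for $\Im(z)>0$. Applying this twice gives $G=-G$. So $g$ is constant, and hence zero. Thus the linear map $g\mapsto H(1)$ is injective.
\end{proof}

\subsection{Periodic distributions}
Let $M\geq2$ be an integer, to be chosen large, and let
\[
I:=(0,\tfrac25),\qquad J:=(0,\tfrac12).
\]
For a bounded open interval $L$, give the Sobolev space $H_0^M(L)$ the norm $\|\phi^{(M)}\|_2$, and let $H^{-M}(L)$ be its dual. Elements of $H_0^M(L)$ are extended by zero. If $L$ starts at $0$, Hardy's inequality gives $\|x^{-j}\phi^{(M-j)}\|_2\ll_M\|\phi\|$ for $0\leq j\leq M$. Let $\pi_L:H^M(L)\to H_0^M(L)$ be the projection which subtracts the Hermite interpolation polynomial of degree less than $2M$ at the two endpoints.

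For $L\in\{I,J\}$ and $v\in H^{-M}(L)$, define distributions $v^\pm$ on $\mathbb R$ by
\[
\langle v^\pm,\phi\rangle:=\Big\langle v,\ \pi_L\sum_{m\in\mathbb Z}\big(\phi(m+x)\pm\phi(m-x)\big)\Big\rangle.
\]
Then $v^+$ is even, $v^-$ is odd, and both have period $1$. They equal $v$ on $L$ and vanish on $J\setminus\overline L$. They lie in $H^{-M}(\mathbb R/\mathbb Z)$, so their Fourier coefficients $\beta_n$ satisfy $\sum_{n\geq1}|\beta_n|^2n^{-2M}\ll_M\|v\|^2$.

If $v^-=\sum_{n\geq1}\beta_n\sin(2\pi nx)$, put, for $x>0$,
\begin{equation}\label{star}
v^*(x):=\sum_{n=1}^\infty\beta_n\omega(nx),\qquad\omega(x):=\frac1{2\pi i}\int_{(1/2-M)}\frac{\vartheta(s)}{\cos(\pi s/2)}x^{s-1}ds.
\end{equation}
Moving the line by $\pm\frac14$ gives $\omega(x)\ll_M x^{-M}\omega_0(x)$, where $\omega_0(x):=\min(x^{-1/4},x^{-3/4})$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{tail}
\sum_{n\geq n_0}|\beta_n\omega(nx)|\ll_Mn_0^{-1/4}x^{-M-3/4}\|v\|.
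\end{equation}
The function $x^{-1/2}\omega_0(x)$ is decreasing and integrable, so $\sum_nn^{-1/2}\omega_0(nx)\ll x^{-1/2}$. Another application of the Cauchy--Schwarz inequality gives
\begin{equation}\label{schur}
\int_0^\infty|x^Mv^*(x)|^2dx\ll_M\sum_{n=1}^\infty\frac{|\beta_n|^2}{n^{2M}}\int_0^\infty n^{1/2}x^{-1/2}\omega_0(nx)\,dx\ll_M\|v\|^2.
\end{equation}
For $\mathbf v=(v_0,\dots,v_4)\in H^{-M}(J)^5$, define distributions on $(0,\infty)$ by
\[
Y_0\mathbf v:=\sum_{j=0}^2\log^j(x)v_j^++\sum_{j=0}^1\log^j(x)v_{3+j}^-,\qquad Y_1\mathbf v:=\sum_{j=0}^1\log^j(x)v^*_{3+j},\qquad Y:=Y_0-Y_1.
\]

\begin{theorem}\label{existence}
Let $M$ be sufficiently large. For every $\eta$ in a subspace of finite codimension in $C_c^\infty(\frac25,\frac12)$, there are an even $1$-periodic distribution $u$ and a vector $\mathbf v\in H^{-M}(J)^5$ such that
\[
u=\eta\ \text{ on }(\tfrac25,\tfrac12),\qquad\widehat u=Y\mathbf v\ \text{ on }(0,\infty).
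\]
\end{theorem}

The idea is that $Y_0\mathbf v$ on $(0,\frac52)$ determines $\mathbf v$, and hence $Y_0\mathbf v$ on $(\frac52,\infty)$. The second interval corresponds to $I$ under $x\mapsto1/x$. Since $\frac25<\frac12$, this leaves $u$ free on $(\frac25,\frac12)$.

\begin{proof}
\emph{Step 1: recovering $\mathbf v$.} Put
\[
\mathbf w(x):=\big(1,\ \log|x|,\ \log^2|x|,\ \sgn(x),\ \sgn(x)\log|x|\big).
\]
Then $Y_0\mathbf v(|x+m|)=\mathbf w(x+m)\cdot\mathbf v(x)$ on $J$ for every $m\in\mathbb Z$. Let $V(x)$ be the matrix with rows $\mathbf w(x+m)$, $-2\leq m\leq2$. The system $V(x)\mathbf v=(w_m)$ says that
\begin{align*}
(v_0+v_3)+(v_1+v_4)X+v_2X^2&=w_m\quad\text{at }X=\log(m+x)\quad(m=0,1,2),\\
(v_0-v_3)+(v_1-v_4)X+v_2X^2&=w_{-m}\quad\text{at }X=\log(m-x)\quad(m=1,2).
\end{align*}
The first line gives $v_2$ as a second divided difference. The other unknowns then follow by linear interpolation from the four equations with $m=1,2$. Thus $V^{-1}$ is smooth on $(0,\frac12]$, and near $0$ its entries are smooth functions of $x$ and $1/\log(x)$. In particular they are bounded, and $x^j\frac{d^j}{dx^j}V^{-1}\to0$ as $x\to0$ for $j\geq1$. Since $w_0$ enters only through $v_2$, the column of $V^{-1}$ belonging to $m=0$ is $O(\log^{-2}(x))$.

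By Leibniz's rule and Hardy's inequality, multiplication by the transpose of $V^{-1}$ is bounded on $H_0^M(J)^5$. The terms in which $V^{-1}$ is differentiated are compact, being small near $0$ and of lower order elsewhere. So the essential norm of this multiplication is bounded independently of $M$.

For a distribution $w$ on $(0,\infty)$, put $\mathcal Ew:=V(x)^{-1}\big(w(|x+m|)\big)_{|m|\leq2}$ on $J$. Then $\mathcal EY_0\mathbf v=\mathbf v$. Also, $\mathcal Ew=0$ if and only if $w$ vanishes on $(0,\frac52)\setminus\frac12\mathbb Z$.

\emph{Step 2: transfer operators.} Let $L\in\{I,J\}$, let $L'$ be a bounded interval starting at $0$, and let $\epsilon$ be an entry of $\mathbf w$. Consider
\[
\mathcal L\phi:=\pi_L\sum_m\epsilon(x+m)\,\widehat\phi(|x+m|)\qquad(\phi\in H_0^M(L')),
\]
where $m$ runs over a set of integers with $|x+m|\geq\tau>0$ on $L$. We claim that $\mathcal L$ is bounded, and that
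\begin{equation}\label{ess}
\|\mathcal L\|_{\rm ess}\leq c_\tau\tau^{-2M}\qquad\text{with $c_\tau$ independent of }M.
\end{equation}
The only part of the $M$-th derivative of the $m$-th summand that contains $\phi^{(M)}$ is
\[
\pm\epsilon(x+m)|x+m|^{-1-2M}\phi^{(M)}(1/|x+m|).
\]
Its norm in $L^2$ is at most $\|\phi\|\sup_L|\epsilon(x+m)||x+m|^{-2M}$, and these suprema have sum at most $c_\tau\tau^{-2M}$. Since $|\phi(x)|\leq x\|\phi'\|_\infty$, all other parts of the derivatives of order at most $M$ are $O_M((1+|m|)^{-3/2}\|\phi\|_{C^{M-1}})$. The polynomial subtracted by $\pi_L$ is therefore $O_M(\|\phi\|_{C^{M-1}})$ as well. The embedding $H^M_0\subset C^{M-1}$ is compact, and \eqref{ess} follows.

Now define
\[
\mathcal A_j\mathbf v:=\widehat{Y_j\mathbf v}\big|_I\quad(j=0,1),\qquad\mathcal B\xi:=\mathcal E\widehat{\xi^+}\quad(\xi\in H^{-M}(I)).
\]
The five components of the transpose of $\mathcal A_0$ are operators $\mathcal L$ with $L'=I$, $L=J$, $|m|\geq3$ and $\tau=\frac52$. The transpose of $\mathcal B$ is a composite of three maps. The first is multiplication by the transpose of $V^{-1}$. The second is the isometry $H_0^M(J)^5\to H_0^M(0,\frac52)$ which transplants the $m$-th component by $x\mapsto|x+m|$. The third is $\mathcal L$ with $L'=(0,\frac52)$, $L=I$, $\epsilon=1$, $m\neq0$ and $\tau=\frac35$; the term $m=0$ is absent because $1/x>\frac52$ on $I$. Hence $\mathcal A_0:H^{-M}(J)^5\to H^{-M}(I)$ and $\mathcal B:H^{-M}(I)\to H^{-M}(J)^5$ are bounded, and
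\[
\|\mathcal B\mathcal A_0\|_{\rm ess}\ll(\tfrac52\cdot\tfrac35)^{-2M}=(\tfrac23)^{2M}
\]
with an absolute implied constant. Fix $M$ so large that $\|\mathcal B\mathcal A_0\|_{\rm ess}<1$.

\emph{Step 3: the operators $\mathcal A_1$ and $\mathcal EY_1$ are compact.} Truncating the series in \eqref{star} gives operators of finite rank. By \eqref{tail}, they converge in norm to $\mathcal A_1$. The same applies to $\mathcal EY_1$ after we remove the contribution of $m=0$ on an interval $(0,\delta)$. That contribution is $O\big((|v_3^*|+|v_4^*|)/|\log(\delta)|\big)$ pointwise, by Step 1. By \eqref{schur} and Hardy's inequality, its norm in $H^{-M}(J)^5$ is $O(\|\mathbf v\|/|\log(\delta)|)$. Letting $\delta\to0$ proves compactness.

\emph{Step 4: solving the equation.} By Steps 2 and 3, the operator on the left of
\begin{equation}\label{fredholm}
\big(1-\mathcal EY_1-\mathcal B(\mathcal A_0-\mathcal A_1)\big)\mathbf v=\mathcal E\widehat{\eta_{\rm per}}
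\end{equation}
is Fredholm on $H^{-M}(J)^5$. Here $\eta_{\rm per}$ is the smooth even $1$-periodic function equal to $\eta$ on $J$. The right-hand side is $O(1/x)$, so it lies in $H^{-M}(J)^5$. Hence \eqref{fredholm} is solvable for all $\eta$ in a subspace of finite codimension, with $\mathbf v$ depending linearly on $\eta$. Put
\[
u:=\big((\mathcal A_0-\mathcal A_1)\mathbf v\big)^++\eta_{\rm per}.
\]
Then $u=\eta$ on $(\frac25,\frac12)$. On $I$ we have $u=\widehat{Y\mathbf v}$, so $\widehat u=Y\mathbf v$ on $(\frac52,\infty)$. Equation \eqref{fredholm} says that $\mathcal E(\widehat u-Y\mathbf v)=0$. Thus $\widehat u-Y\mathbf v$ is supported on $\{\frac12,1,\frac32,2,\frac52\}$. It is locally in $H^{-M}$, so it lies in a fixed space of finite dimension. It therefore vanishes after finitely many further linear conditions are imposed on $\eta$.
\end{proof}

\section{Proof of the main results}

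\subsection{Proof of Theorem \ref{main}}
Apply Theorem \ref{general} with $g(m)=m^\alpha$ and $\sigma_0=-\frac12$, where $|\alpha|,|\beta|<\frac14$ and $\alpha\neq\beta$. Each $\zeta_r$ has residue $1/k$ at $s=1$. So, by the orthogonality of additive characters, $E(s)$ has residue $k^{\beta-\alpha-1}\zeta(1+\alpha-\beta)$ at $s=1+\alpha$, and symmetrically at $s=1+\beta$. Therefore
\begin{align*}
\sum_{m,n=1}^\infty m^\alpha n^\beta e\left(\frac{mnh}k\right)e^{-mny}
&=\frac1{ky}\left\{k^{\alpha-\beta}\zeta(1+\beta-\alpha)\frac{\G(1+\beta)}{y^\beta}+k^{\beta-\alpha}\zeta(1+\alpha-\beta)\frac{\G(1+\alpha)}{y^\alpha}\right\}\\
&\quad+\sum_{r,r'=1}^ke\left(\frac{rr'h}{k}\right)\zeta_r(-\alpha)\zeta_{r'}(-\beta)\\
&\quad+\frac{\G(1+\beta)}{y^{1+\beta}}\sum_{n\neq0}Z_{-n\bar h}\left(\alpha,\beta;\frac{2\pi in}{ky}\right).
\end{align*}
The terms of the last series are holomorphic in $(\alpha,\beta)$ and uniformly $O(|n|^{-5/4})$. Hence the identity extends to $\alpha=\beta$ and may be differentiated term by term, with absolute convergence. Applying $\partial_\alpha^\mu\partial_\beta^\nu$ at the origin, and using Leibniz's rule and Lemma \ref{MB}, we obtain \eqref{maineq}. \qed

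\subsection{Proof of Theorem \ref{converse} (i)}
Let $a\in\mathcal W_1$. By Theorem \ref{equiv}, we may write
\begin{equation}\label{FE1}
C/\chi=\chi D_0+(\chi D_1)'+T\chi D_2\qquad(D_j\in\mathcal D),
\end{equation}
with $D_1=D_2=0$ if $a\in\mathcal W_0$. For $\Im(z)>0$, put $f(z)=\sum c(n)e(nz)$ and $g_j(z)=\sum D_j[n]e(nz)$.

We first derive a relation between these functions. In the Mellin integral for $f(-1/z)$, move the line to a large negative half-integer $\sigma_0$. By \eqref{fe} and \eqref{FE1},
\begin{equation}\label{fint}
\frac1zf\left(-\frac1z\right)=R(-iz)-\frac{i}{2\pi i}\int_{(\sigma_0)}\left\{T\vartheta D_0+T(\vartheta D_1)'+\frac\pi2\vartheta D_1+T^2\vartheta D_2\right\}(-iz)^{s-1}ds,
\end{equation}
where $R$ is residual. We have $\frac1{2\pi i}\int\vartheta D_j\,(-iz)^{s-1}ds=g_j(z)$, and differentiating $\vartheta D_j$ multiplies this by $-\log(-iz)$. So if $T$ is replaced by the constant $\pm i$, the last term of \eqref{fint} becomes
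\[
\pm\big\{g_0(z)\pm ig_2(z)-\log(\pm z)g_1(z)\big\}.
\]
By \eqref{tan}, the integral representing the error converges for $-\pi\leq\pm\arg(-iz)\leq0$, and is $O(|z|^{\sigma_0-1})$ there. Thus the error continues to the half-plane $\pm\Re(z)>0$, and it belongs to $\mathcal O$ as a function of $\pm z$.

Extend $f$ and $g:=g_1$ to even functions on $\mathbb C\setminus\mathbb R$. Define a periodic function $p$ by
\[
p(z):=(g_0+ig_2)(z)\quad(\Im(z)>0),\qquad p(z):=(g_0-ig_2)(-z)\quad(\Im(z)<0).
\]
For functions on the union of the first and fourth quadrants, write $F\equiv G$ if on each of the two quadrants $F-G$ agrees with some element of $\mathcal O$. This relation is preserved by $z\mapsto z+1$, by the involution $F\mapsto\widehat F$ and by multiplication by elements of $\mathcal O$. Using the upper signs above at $z$, and the lower signs at $-z$, we have shown that
\begin{equation}\label{basic}
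\widehat f(z)\equiv p(z)-\log(z)g(z).
\end{equation}

Next we eliminate $p$ and $f$. Periodicity and \eqref{basic} give
\begin{equation}\label{e1}
\widehat f(z+1)-\widehat f(z)\equiv-\log(1+1/z)\,g(z).
\end{equation}
If $F$ is even and $1$-periodic, then $F(z/(z+1))=F(1/(z+1))$, which means that $z\mapsto\widehat F(z+1)$ is fixed by the involution. Applying the involution to \eqref{e1}, we therefore get
\begin{equation}\label{e2}
\widehat f(z+1)-f(z)\equiv-\log(1+z)\,\widehat g(z).
\end{equation}
Compute $\widehat f(z+2)-\widehat f(z+1)$ once from \eqref{e1} and once from \eqref{e2}. Comparing the results and dividing by $\log(z+2)$, we find that
\[
\widehat g(z+1)\equiv\theta(z)\widehat g(z)+(1-\theta(z))g(z),\qquad\theta(z):=\frac{\log(z+1)}{\log(z+2)}.
\]
The left-hand side is fixed by the involution. Subtracting the transformed relation gives
\begin{equation}\label{e3}
\Delta(z)\big(\widehat g(z)-g(z)\big)\equiv0,\qquad\Delta(z):=\theta(z)+\theta(1/z)-1.
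\end{equation}
On the other hand, \eqref{basic}, \eqref{e1} and \eqref{e2} yield
\begin{equation}\label{e4}
f(z)-p(z)\equiv\log(1+z)\big(\widehat g(z)-g(z)\big).
\end{equation}
Hence $\Delta\cdot(f-p)\equiv0$. As $z\to\infty$ in $\Re(z)>0$, we have $\theta(z)-1=o(1/|z|)$, and so $\Delta(z)\sim1/(z\log2)$. Consequently, from each of the two quadrants, $f-p$ continues holomorphically and with polynomial growth to a half-plane $\Re(z)>X$. Each continuation is periodic, hence constant. The constants are zero because $f$ and $p$ vanish at $\pm i\infty$. Thus $p=f$, and \eqref{e4} gives $\widehat g\equiv g$.

For $a=1$, equation \eqref{FE1} holds with $D_0=\zeta^2(1-s)$ and $D_1=D_2=0$. So $f_0(z):=\sum d(n)e(nz)$ satisfies $\widehat{f_0}\equiv f_0$ by \eqref{basic}, and it spans the space in Theorem \ref{dimone}. Therefore $g=\kappa f_0$ for some constant $\kappa$, which is $0$ if $a\in\mathcal W_0$.

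For $a=\log$ we have $C=-\zeta\zeta'$, and \eqref{FE1} holds with $D_0=C(1-s)$, $D_1=-\zeta^2(1-s)$ and $D_2=0$. Hence, for a general $a\in\mathcal W_1$, the function $a(n)+\kappa\log(n)$ satisfies \eqref{FE1} with $D_1=0$. For this function \eqref{basic} reads $\widehat f\equiv p=f$. So $f$ is a multiple of $f_0$, that is, $a(n)+\kappa\log(n)$ is constant. This proves $\mathcal W_K\subseteq\mathcal P_K$ for $K=0,1$. The reverse inclusions follow from Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{converse} (ii)}
Since $\mathcal W_2\subseteq\mathcal W_K$, we may take $K=2$. Let $\eta$, $u$ and $\mathbf v$ be as in Theorem \ref{existence}, and write
\[
u(x)=c(0)+\sum_{n\geq1}c(n)\cos(2\pi nx),\qquad C(s)=\sum_{n\geq1}c(n)n^{-s}.
\]
The $c(n)$ have polynomial growth. Let $D_j\in\mathcal D$ have as coefficients the cosine coefficients of $v_j^+$ for $j\leq2$, and the sine coefficients of $v_j^-$ for $j=3,4$. These five series converge absolutely for $\sigma<\frac12-M$.

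For $y>0$, we test the identity $\widehat u=Y\mathbf v$ against
\[
\varphi_y(x):=e^{-\log^2(xy)}=\frac1{2\pi i}\int_{(\sigma)}G(s)(xy)^{-s}ds,\qquad G(s):=\sqrt\pi\,e^{s^2/4}.
\]
This is legitimate because periodic distributions are tempered, \eqref{tail} holds, and all derivatives of $\varphi_y$ decay faster than any power at $0$ and $\infty$. The classical Mellin transforms of the sine and cosine, together with \eqref{star}, give
\[
\int_0^\infty w(x)\varphi_y(x)\,dx=\frac1{2\pi i}\int_{(\sigma)}\widetilde w(s)G(s)y^{-s}ds
\]
in the following three cases:
\begin{align*}
w&=x^{-1}\cos(2\pi n/x),&\widetilde w&=\tfrac12n^{-s}/\chi(s),&&\sigma>0;\\
w&=\cos(2\pi nx),&\widetilde w&=\tfrac12\chi(s)n^{s-1},&&\sigma<1;\\
w&=\sin(2\pi nx)-\omega(nx),&\widetilde w&=-\tfrac12T\chi(s)n^{s-1},&&\sigma=\tfrac14-M.
\end{align*}
In the last case we used $\vartheta(s)\big(\cos\frac{\pi s}2-\sec\frac{\pi s}2\big)=-\frac12T\chi(s)$. Multiplying $w$ by $\log^j(x)$ replaces $\widetilde w$ by $(-1)^j\widetilde w^{(j)}$. The constant Fourier coefficients contribute a residual function of $y$. Thus Lemma \ref{hecke} applies to
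\[
\Phi_1=\frac{GC}{\chi},\qquad\Phi_2=G\bigg\{\sum_{j=0}^2(-1)^j(\chi D_j)^{(j)}-\sum_{j=0}^1(-1)^j(T\chi D_{3+j})^{(j)}\bigg\}.
\]
It shows that $C$ continues meromorphically and satisfies \eqref{FE} with $K=2$. In each strip $C$ has finitely many poles and is $O(e^{t^2})$, so it is tame by the Phragm\'en--Lindel\"of principle. By Theorem \ref{equiv}, the function $a$ determined by $c(n)=\sum_{d|n}a(d)$ lies in $\mathcal W_2$.

By construction, the map $\eta\mapsto a$ is linear. If $a=0$, then $u$ is constant, and so is the compactly supported function $\eta$; hence $\eta=0$. Therefore $\mathcal W_2$ contains a copy of a subspace of finite codimension in $C_c^\infty(\frac25,\frac12)$, and this has uncountable dimension. \qed

\subsection{Proof of Theorem \ref{converse} (iii)}
By Theorem \ref{equiv}, $A(s):=\sum a(n)n^{-s}=C(s)/\zeta(s)$ is meromorphic. If $a\in\mathcal P_K$, its only possible pole is $s=1$. Conversely, suppose that $A$ has finitely many non-real poles. By \eqref{FE},
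\begin{equation}\label{FEA}
A=\sum_{j+\ell\leq K}T^\ell\chi^{(j)}E_{j,\ell},\qquad E_{j,\ell}:=D_{j,\ell}/\zeta(1-s)\in\mathcal D.
\end{equation}
Put $E_j:=\sum_\ell i^\ell E_{j,\ell}$. For $A=\zeta^{(m)}$ with $m\leq K$, Leibniz's rule gives such a representation with $E_m[1]=1$ and $E_j[1]=0$ for $j\neq m$. After subtracting an element of $\mathcal P_K$ from $a$, we may therefore assume that $E_j[1]=0$ for all $j$. We must show that $a=0$.

Let $\phi(y):=\sum a(n)e^{-ny}$. In its Mellin integral, move the line to a large negative half-integer $\sigma_0$. Only finitely many poles are crossed. The horizontal segments can be placed at heights where $1/\zeta(s)$ is polynomially bounded \cite[Theorem 9.7]{tit}. Replacing $T$ by $i$ and using \eqref{tan}, we obtain
\begin{equation}\label{phi}
\phi(y)=\rho(y)+\frac1{2\pi i}\int_{(\sigma_0)}\G(s)\sum_{j=0}^K\chi^{(j)}(s)E_j(s)\,y^{-s}ds\qquad(\Re(y)>0).
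\end{equation}
Here $\rho$ is holomorphic in $-\frac\pi2<\arg(y)<\frac{3\pi}2$, and it grows at most polynomially as $y\to\infty$ in $0\leq\arg(y)\leq\pi$.

Since $E_j(s)=O(2^\sigma)$, equation \eqref{fe} shows that
\[
\G(s)\chi^{(j)}(s)E_j(s)\ll(4\pi)^\sigma e^{-\pi|t|/2}\log^K|s|
\]
on the lines $\sigma=\sigma_0-m$, uniformly in $m\in\mathbb N$. For $0<y<4\pi$ we may thus move the line to $-\infty$. The only poles met are the simple poles of $\G$, so the integral in \eqref{phi} is a power series convergent in $|y|<4\pi$. It follows that $\phi$ continues holomorphically across the segment from $\pi i$ to $3\pi i$, which is a full period. So $\sum a(n)q^n$ has no singularity on the unit circle, and $a(n)$ decays exponentially.

In particular, $A$ is bounded on the line $\sigma=\sigma_0$. As $t\to+\infty$ on this line, $|\chi|\to\infty$ and $\chi^{(j)}/\chi\sim(-\log t)^j$. Suppose that some $E_j$ is non-zero, and take the largest such $j$. Dividing \eqref{FEA} by $\chi^{(j)}$ gives $E_j(\sigma_0+it)\to0$. This is impossible, since a non-zero absolutely convergent Dirichlet series has positive mean square. Hence all $E_j$ vanish, and $\phi=\rho$. Then $\phi$ has period $2\pi i$ and is holomorphic of polynomial growth in $\Im(y)>1$. So it is constant, and $a=0$. \qed

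\subsection{Proof of Theorem \ref{nogo}}
The condition is sufficient by Theorem \ref{main}. For the converse, let $\Lambda$ be the functional $\sum_{\mu\leq\nu}c_{\mu,\nu}\partial_\alpha^\mu\partial_\beta^\nu|_{\alpha=\beta=0}$. Then $C(s)=\Lambda[\zeta(s-\alpha)\zeta(s-\beta)]$, and we suppose that \eqref{FE} holds.

Put $s=1-z$, and let $z\to\infty$ along $\arg(z)=-\pi/4$. Up to exponentially small errors, we then have $T=i$, $D(s)=D[1]$ for each $D\in\mathcal D$, and $\zeta(1-s+\alpha)=1$ uniformly for small $\alpha$. Divide \eqref{FE} by $\chi(s)$. It follows that for some functional $\Lambda'=\Lambda-\sum_jc_j\partial_\beta^j|_{\alpha=\beta=0}$, the quantity
\begin{equation}\label{small}
\Lambda'\left[\frac{\chi(s-\alpha)\chi(s-\beta)}{\chi^2(s)}\right]
\end{equation}
is exponentially small.

Let $L=\log(z/2\pi)+\pi i/2$. By Stirling's series, uniformly for small $\alpha$,
\[
\frac{\chi(s-\alpha)}{\chi(s)}\sim e^{\alpha L}\exp\bigg(\sum_{m\geq1}\frac{q_m(\alpha)}{z^m}\bigg),
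\]
where $q_m$ is a polynomial of degree $m+1$ and $q_1(\alpha)=\frac12\alpha(\alpha-1)$. Express $q_m(\alpha)+q_m(\beta)$ through $\alpha+\beta$ and $\alpha\beta$. For $m=1$, it is $-\alpha\beta$ plus a polynomial in $\alpha+\beta$. For $m\geq2$, its degree in $\alpha\beta$ is at most $(m+1)/2<m$. Therefore
\[
\frac{\chi(s-\alpha)\chi(s-\beta)}{\chi^2(s)}\sim e^{(\alpha+\beta)L}\sum_{m\geq0}\frac{p_m}{z^m},\qquad p_m=\frac{(-\alpha\beta)^m}{m!}+\text{terms of lower degree in }\alpha\beta.
\]
Each $\Lambda'[e^{(\alpha+\beta)L}p_m]$ is a polynomial in $L$. Since \eqref{small} is exponentially small, all these polynomials vanish. Thus $\Lambda'[(\alpha+\beta)^jp_m]=0$ for all $j,m\geq0$. By induction on $m$, $\Lambda'$ annihilates every $(\alpha+\beta)^j(\alpha\beta)^m$, and so every symmetric polynomial. Applying it to $\alpha^\mu\beta^\nu+\alpha^\nu\beta^\mu$ with $1\leq\mu\leq\nu$ gives $c_{\mu,\nu}=0$. The last assertion of the theorem follows from \eqref{dlog} and $F_{\mu,\nu}=F_{\nu,\mu}$. \qed

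\section{Concluding remarks}

Theorem \ref{main} and \eqref{dlog} supply the transformation of $\sum d(n)\log^j(n)e^{-ny}$ proposed in \cite[\S6]{bdg}, and Theorem \ref{nogo} shows that for $j\geq2$ it cannot have the form \eqref{WK}.

The threshold in Theorem \ref{converse} can be read off from \S4. A transformation of order $K$ provides the $2K+1$ multipliers $\log^j|x|$, $j\leq K$, and $\sgn(x)\log^j|x|$, $j<K$. The construction needs a gap between $2/(2K+1)$ and $1/2$, and such a gap first appears at $K=2$.

The solutions in Theorem \ref{converse} (ii) have coefficients of polynomial growth, with an exponent that is absolute but that we have not computed. The corresponding $N$ in \eqref{WK} is also an uncomputed absolute constant. We do not know whether solutions outside $\mathcal P_K$ still exist if one requires $N=1$, or if one requires $b_{j,\ell}(n)=O(n^\varepsilon)$ for every $\varepsilon>0$.

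\end{document}
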